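\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\okv}{\overline{k}_v}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\trdeg}{trdeg}

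\begin{document}

\title[The Tate--Voloch conjecture for abelian $t$-modules]{The Tate--Voloch conjecture for abelian $t$-modules with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09; Secondary 11J61, 37P20}

\begin{abstract}
We prove the analogue of the Tate--Voloch conjecture for abelian Anderson $t$-modules of any dimension, at every finite place $v$ of potentially good reduction: the torsion points outside a given subvariety are $v$-adically bounded away from it. The subvariety may be defined over $\Cv$, the $v$-power torsion is included, and neither purity nor uniformizability is assumed. We also obtain a version which is uniform over all equations of bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical Tate--Voloch conjecture}
The Manin--Mumford conjecture, proved by Raynaud, describes the torsion points that lie on a subvariety of an abelian variety. Tate and Voloch predicted that the other torsion points cannot approach the subvariety $p$-adically.

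\begin{conjecture}[\cite{TV96}]\label{conj:TV}
Let $X$ be a closed subvariety of a semiabelian variety over $\mathbb{C}_p$. There is an $\epsilon>0$ such that every torsion point either lies on $X$ or has distance at least $\epsilon$ from $X$.
\end{conjecture}

They proved this for tori. Building on Hrushovski's work on difference fields \cite{Hr01}, Scanlon obtained the following.

\begin{theorem}[\cite{Sc98,Sc99}]\label{thm:Scanlon}
Conjecture~\ref{conj:TV} holds for semiabelian varieties defined over a finite extension of $\mathbb{Q}_p$.
\end{theorem}

See \cite{Co13} for a geometric treatment, and \cite{Q23,X18} for modular and dynamical variants. The purpose of this article is to prove a counterpart of Theorem~\ref{thm:Scanlon} for $t$-modules.

\subsection{Torsion points in positive characteristic}
Let $k:=\FF_q(\theta)$ and let $v$ be a finite place of $k$. The role of abelian varieties is played here by Anderson's abelian $t$-modules \cite{A86}. Those of dimension one are the Drinfeld modules. Examples of higher dimension are the tensor powers of the Carlitz module and their iterated extensions, whose logarithms give zeta values and multiple zeta values \cite{AT90,CM21}.

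The Manin--Mumford problem in this setting was solved for powers of a Drinfeld module by Scanlon \cite{Sc02}. For other Anderson modules we refer to \cite{BNS26,Dem15,MM26}. The Tate--Voloch problem was introduced here by Ghioca \cite{Gh07}. For powers of a Drinfeld module, he proved that a torsion point lies on $X$ if it is close to $X$ at \emph{all} places above $v$, and he showed that the torsion is $v$-adically discrete. Dimitrov \cite{Di16} proved that an abelian $t$-module has only finitely many torsion points over a finite extension of $k_v$. For abelian varieties in characteristic $p$, de Jong, Looper and Shokrieh \cite{dJLS26} proved a Tate--Voloch theorem for torsion of order prime to $p$. We know of no such theorem in the literature for general abelian $t$-modules.

Two things prevent a direct transfer of the classical proof. First, the Galois image on the $v$-adic Tate module is usually not a $p$-adic Lie group, so the standard treatment of ramified torsion is unavailable. Second, an algebraic subgroup with Zariski dense torsion need not be stable under any non-constant element of $\FF_q[t]$ (Example~\ref{ex:twist}). Hence one cannot argue by induction on quotient modules.

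\subsection{Outline and main results}
Section 2 fixes the notation and gives a criterion for a subvariety of a vector group to be a coset.

Section 3 treats unramified points, using the polynomial equation satisfied by Frobenius. We work with the images of these points under arbitrary additive maps, which replaces the passage to quotient modules.

In Section 4 we regard a torsion point as an algebraic function of a uniformizer $\pi$, and we express its Taylor expansion under $\pi\mapsto\pi+h$ through the logarithm. A very small $h$ hardly moves the subvariety, but it moves a deeply ramified point by a definite amount. In the limit this produces translations that stabilize the subvariety, and modulo these translations the points become unramified.

In Section 5 we combine the two parts. Good reduction is defined in Definition~\ref{def:good}. Our main result, proved in \S\ref{ss:main}, is the following.

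\begin{theorem}\label{thm:A}
Let $G$ be an abelian $t$-module of dimension $d$ with good reduction over a finite extension of $k_v$. For every $f\in\Cv[X_1,\dots,X_d]$ there is an $\epsilon>0$ such that each torsion point $x$ of $G$ satisfies
$$f(x)=0\qquad\text{or}\qquad |f(x)|\geq\epsilon .$$
Equivalently, the torsion points outside a closed subvariety $X\subset G_{\Cv}$ are bounded away from $X$.
\end{theorem}

For an abelian $t$-module over a finite extension of $k$, the theorem applies at all but finitely many places. It applies at every finite place to the Carlitz tensor powers and to their iterated extensions over $\FF_q[\theta]$ (Remark~\ref{rem:good}).

We call a connected algebraic subgroup of $G$ \emph{special} if its torsion points are Zariski dense in it. A \emph{torsion coset} is a translate of a special subgroup by a torsion point. Our second result is a case of Theorem~\ref{thm:uniform}.

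\begin{theorem}\label{thm:B}
Let $G$ be as above, let $D,m\geq1$ and let $\eta>0$. There are $\epsilon>0$, $N\geq1$ and a finite set $\mathcal H$ of special subgroups with the following property. Let $f$ be any $m$-tuple of polynomials of degree at most $D$ with integral coefficients in $\Cv$. Then the torsion points with $|f(x)|\leq\epsilon$ lie in at most $N$ torsion cosets of members of $\mathcal H$, and $|f|\leq\eta$ at all integral points of these cosets.
\end{theorem}

As an application we bound the degree of division points near a subvariety (Corollary~\ref{cor:translates}). Our constants are not effective, and we do not treat bad reduction; see \S\ref{ss:question}.

\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$\FF_q$] := a finite field of characteristic $p$.
\item[$v$] := a monic irreducible polynomial in $\FF_q[\theta]$.
\item[$k_v$] := the completion of $k=\FF_q(\theta)$ at $v$.
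\item[$\Cv$] := the completion of an algebraic closure $\okv$ of $k_v$.
\item[$|\cdot|$] := the absolute value of $\Cv$, and the maximum norm on vectors.
\item[$\cO$] := the valuation ring of $\Cv$.
\item[$\oF$] := the algebraic closure of $\FF_q$ in $\cO$, identified with the residue field.
\item[$K$] := a finite extension of $k_v$, written as $\FF_Q((\pi))$.
\item[$\cO_K$] := $\FF_Q[[\pi]]$.
\end{itemize}

\subsection{Basic setting}
An \emph{additive map} is a homomorphism of algebraic groups $\Ga^d\to\Ga^e$. It need not be $\FF_q$-linear. We write $\partial$ for its linear part. Subvarieties, subgroups and kernels carry the reduced structure.

Over an algebraically closed field, the elementary divisor theorem for additive polynomials gives two standard facts. Every algebraic subgroup of $\Ga^d$ is the kernel of an additive map. Every connected one is a coordinate subspace after an additive change of coordinates; in particular it is the kernel of an idempotent additive endomorphism.

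\begin{definition}
An additive endomorphism $\Phi$ of $\Ga^d$ over $K$ is \emph{expanding} if $\partial\Phi$ is invertible and $\mathrm{Hom}_K(\Ga^d,\Ga)$ is finitely generated over $K[T]$, where $T$ acts by $m\mapsto m\circ\Phi$.
\end{definition}

Such a $\Phi$ is a finite \'etale Galois covering over $\okv$, with group $\ker\Phi$. The second part of the next proposition is an additive counterpart of the theorem of Pink and Roessler on invariant subvarieties \cite{PR04}.

\begin{proposition}\label{prop:coset}
Let $\Phi$ be expanding, and let $L$ be an algebraically closed valued field extending $\Cv$.
\begin{enumerate}
\item There are $C_n\geq 1$ and $\epsilon_n\to0$ such that $|x|\leq C_n\max(1,|\Phi^n(x)|)^{\epsilon_n}$ for all $x\in L^d$.
\item Let $Z\subset\mathbb{G}_{a,L}^d$ be closed and irreducible, and suppose that the degrees of the varieties $\Phi^n(Z)$ are bounded. Then $Z$ is a coset of a connected subgroup $H$ in which the points killed by powers of $\Phi$ are dense. In particular $H$ is defined over $\okv$.
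\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose generators $m_1,\dots,m_r$ over $K[T]$ which include the coordinates, and put $\|x\|:=\max(1,|m_1(x)|,\dots,|m_r(x)|)$. Expressing each $m_i^p$ in the generators gives $C,J\geq1$ with
$$\|x\|^p\leq C\max_{0\leq j\leq J}\|\Phi^j(x)\|.$$
If $\|x\|>C^2$, it follows that $\|\Phi^j(x)\|\geq\|x\|^{3/2}$ for some $1\leq j\leq J$. By iteration there is an $n'$ with $n\leq n'<n+J$ and $\|\Phi^{n'}(x)\|\geq\|x\|^{(3/2)^{n/J}}$. On the other hand $\|\Phi^{n'}(x)\|\leq C'\max(1,|\Phi^n(x)|)^{E}$, with $C'$ and $E$ independent of $n$ and $x$. Thus we may take $\epsilon_n=E(2/3)^{n/J}$.

(2) Let $\Sigma$ be the group of all $s\in\bigcup_n\ker\Phi^n$ with $Z+s=Z$, and let $H$ be its Zariski closure. Then $Z+H=Z$. It suffices to show that every additive polynomial $\mu$ vanishing on $H$ is constant on $Z$.

Put $Z_n:=\Phi^n(Z)$ and suppose $\deg Z_n\leq\Delta$ for all $n$. The extension $L(Z)/L(Z_n)$ is Galois with group $\Sigma\cap\ker\Phi^n$. Hence $\mu|_Z=g_n\circ\Phi^n$ for a rational function $g_n$ on $Z_n$. By (1),
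$$|g_n(z)|\leq C_n'\max(1,|z|)^{\epsilon_n\deg\mu}$$
on a dense open subset of $Z_n$. Fix $n$ with $\epsilon:=\Delta\epsilon_n\deg\mu<1$.

A general linear projection $\varpi:Z_n\to\mathbb A^{\dim Z}$ is finite of degree at most $\Delta$. It satisfies $|z|\leq C''\max(1,|\varpi(z)|)$, because its center misses the projective closure of $Z_n$. Consider the minimal polynomial of $g_n$ over the function field of $\mathbb A^{\dim Z}$. At a general point $w$, its roots are values of $g_n$ on $\varpi^{-1}(w)$. So its coefficients are rational functions which are $O(\max(1,|w|)^{\epsilon})$ on a dense open set. Such a function has no poles and has degree less than one. Therefore these coefficients are constant, and so is $g_n$.
\end{proof}

As in the model-theoretic approach \cite{Sc98}, we handle sequences through an ultrapower. Fix a non-principal ultrafilter $\cU$ on $\mathbb N$. For sequences of points, \emph{almost all $n$} and limits in $n$ refer to $\cU$. Let $\LL$ be the ring of bounded sequences in $\Cv$ modulo those that tend to $0$. It is a complete algebraically closed valued field containing $\Cv$. Isometric automorphisms of $\Cv$ act on it termwise.

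A bounded sequence $(x_n)$ in $\Cv^d$ defines a point $x_*\in\LL^d$. Its \emph{locus} $\loc(x_*)$ is the irreducible variety over $\Cv$ with ideal
$$\{f\in\Cv[X_1,\dots,X_d]\mid f(x_*)=0\}=\{f\mid f(x_n)\to0\}.$$

\subsection{Anderson's $t$-modules}
Let $\tau$ be the $q$-th power map. A \emph{$t$-module} over $K$ is a pair $G=(\Ga^d,\rho)$, where $\rho:\FF_q[t]\to\Mat_d(K[\tau])$ is an $\FF_q$-algebra homomorphism and $\partial\rho_t-\theta$ is nilpotent. It is \emph{abelian} if $\Mat_{1\times d}(K[\tau])$ is finitely generated over $K[t]$, with $t$ acting through right multiplication by $\rho_t$. We write $G_\tor$ for the union of the groups $\ker\rho_a$ with $a\neq0$.

\begin{definition}\label{def:good}
An abelian $t$-module has \emph{good reduction} if, in suitable coordinates, $\rho_t\in\Mat_d(\cO_K[\tau])$ and $\Mat_{1\times d}(\cO_K[\tau])$ is finitely generated over $\cO_K[t]$.
\end{definition}

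\begin{remark}\label{rem:good}
For Drinfeld modules this is the usual notion. It is preserved by enlarging $K$, by products, and by extensions defined over $\cO_K$. It holds for all Carlitz tensor powers.

Suppose $G$ is abelian over a finite extension of $k$. Choose generators $m_i$ that include the coordinates, and write $\tau m_i=\sum_jc_{ij}(t)m_j$. Then $G$ has good reduction at each finite place where $\rho_t$, the $m_i$ and the $c_{ij}$ are integral.
\end{remark}

From now on $G$ has good reduction, $d\geq1$, and coordinates are chosen as in Definition~\ref{def:good}. Fix $e$ with $p^e\geq d$, and put
$$\phi:=\rho_{v(t)^{p^e}},\qquad\vartheta:=v^{p^e},\qquad\delta:=|\vartheta|^2.$$
Then $\phi(x)=\vartheta x+(\text{terms of degree}\geq q)$, with integral coefficients, and $\delta<|\pi|$. Since $\FF_q[t]$ is finite over $\FF_p[v(t)^{p^e}]$, a point is torsion exactly when a non-zero element of $\FF_p[\phi]$ kills it.

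Let $\overline M$ be the group of additive polynomials over $\FF_Q$ in $d$ variables, and let $\bar\phi$ be the reduction of $\phi$. We make $\overline M$ a module over $\FF_p[T,F]$ by $Tm:=m\circ\bar\phi$ and $Fm:=m^Q$. It is free of finite rank over $\FF_p[F]$.

\begin{proposition}\label{prop:basic}
The following assertions hold.
\begin{enumerate}
\item The map $\phi$ is expanding. Torsion points are integral and separable over $K$.
\item The module $\overline M$ is killed by a non-constant $P\in\FF_p[T,F]$ whose leading coefficients with respect to $T$ and with respect to $F$ both lie in $\FF_p^\times$.
\item The series $\exp:=\exp_G$ and $\log:=\log_G$ converge on the closed polydisc of radius $\delta$. They are mutually inverse isometries of it, over any ultrametric Banach $K$-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $\FF_q$-linear polynomials over $\cO_K$ form a finitely generated $\cO_K[\phi]$-module. Taking $p^i$-th powers of generators, with $p^i<q$, we obtain generators $m_1,\dots,m_r$ for all additive polynomials over $\cO_K$. We may assume that they include the coordinates. In particular $\phi$ is expanding.

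A torsion point $x$ has a finite orbit, so $R:=\max_{i,n}|m_i(\phi^nx)|$ exists. Expressing $m_i^p$ in the generators gives $R^p\leq R$, so $R\leq1$. Separability holds because $\partial\rho_a$ is invertible for $a\neq0$.

(2) The module $\overline M$ is finitely generated over $\FF_p[F]$ and over $\FF_p[T]$. So it is killed by some $P_1$ monic in $T$ and by some $P_2$ monic in $F$. Let $P$ be their greatest common divisor. The ideal $(P_1/P,P_2/P)$ contains a non-zero element of $\FF_p[F]$. Since $\overline M$ is torsion-free over $\FF_p[F]$, it follows that $P$ kills $\overline M$. As $\overline M\neq0$, the polynomial $P$ is not constant.

(3) We have $\log\circ\phi=\vartheta\log$, and $|\phi(x)-\vartheta x|\leq|x|^q$ for $|x|\leq1$. Hence $\vartheta^{-n}\phi^n$ converges to $\log$ in the Tate algebra of radius $\delta$, and the limit differs from the identity by a series of norm less than $\delta$. This gives the assertion.
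\end{proof}

\section{Unramified points}
In this section we prove the main result for additive images of Teichm\"uller points. The use of a Frobenius polynomial and its companion matrix follows \cite{Hr01,PR04,Sc98}. Backward orbits were used for related problems in \cite{Q23,X18}.

\subsection{Formulation through backward orbits}
Put
$$\widetilde G(\cO):=\{(y_i)_{i\geq0}\mid y_i\in\cO^d,\ \phi(y_{i+1})=y_i\}.$$
Define $\widetilde G(\oF)$ in the same way, using $\oF$ and $\bar\phi$. The map $\phi$ acts bijectively on $\widetilde G(\cO)$.

For $j\geq1$, the map $\phi$ sends $\pi^j\oF[[\pi]]^d$ into $\pi^{j+1}\oF[[\pi]]^d$. So for $g\in\widetilde G(\oF)$ the limit
$$\omega(g):=\lim_{i\to\infty}\phi^i(g_i)\in\oF[[\pi]]^d$$
exists, and
\begin{equation}\label{eq:omega}
\omega(g)\equiv\phi^i(g_i)\pmod{\pi^{i+1}}.
\end{equation}
We call $\Omega:=\omega(\widetilde G(\oF))$ the group of \emph{Teichm\"uller points}. It does not change when $K$ is enlarged. Its elements need not be torsion, or even algebraic over $K$.

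Let $\sigma$ be an isometric automorphism of $\Cv$ over $K$ that induces the $Q$-th power map on $\oF$. The map $\omega$ is additive, intertwines $\bar\phi$ with $\phi$, and commutes with $\sigma$. Hence Proposition~\ref{prop:basic}(2) gives
\begin{equation}\label{eq:Frob}
P(\phi,\sigma)\,\Omega=0.
\end{equation}

\subsection{Limits of Teichm\"uller points}

\begin{lemma}\label{lem:discrete}
For every additive polynomial $\nu:\Ga^d\to\Ga$ over $\okv$, the group $\nu(\Omega)\cap\okv$ is discrete.
\end{lemma}

\begin{proof}
After enlarging $K$ and scaling, we may assume that $\nu$ has coefficients in $\cO_K$. Put $R:=\FF_p[F]$ and $b:=P(0,F)\neq0$. Let $R$ act on $\oF$, and on $\oF$-valued functions, with $F$ as the $Q$-th power map.

The kernel of $\bar\phi$ on $\oF^d$ is killed by $b$, so it is finite. Thus $\bar\phi$ is surjective, and so is each projection $g\mapsto g_i$ from $\widetilde G(\oF)$ to $\oF^d$. Hence the functions $g\mapsto m(g_i)$, with $m\in\overline M$, form a free $R$-module $M_i$ of finite rank. Since $b\overline M\subset T\overline M$, we have $bM_{i+1}\subset M_i\subset M_{i+1}$. So all $M_i$ lie in $M_0[1/b]$.

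Write $\nu(\omega(g))=\sum_{j\geq0}\nu_j(g)\pi^j$. By \eqref{eq:omega} we have $\nu_j\in M_j$. Let $N$ be the $R$-module generated by all $\nu_j$. Choose $J$ so that the submodule $N'$ generated by $\nu_0,\dots,\nu_J$ has the same rank $s$ as $N$. Then $N/N'$ lies in the torsion submodule of $M_0[1/b]/N'$. That torsion module is an extension of a finite module by $(R[1/b]/R)^s$, so it is Artinian. Consequently, among the submodules of finite index in $N$ that contain $N'$, there is a smallest one, say $N''$.

Suppose that $z=\nu(\omega(g))$ is algebraic over $K$ and that $|z|<|\pi|^J$. The extension $K(z)/K$ is unramified, so all $\nu_j(g)$ lie in one finite field. Evaluation at $g$ is therefore an $R$-linear map $N\to\oF$ which has finite image and kills $N'$. So it kills $N''$. This map determines $z$, and $\mathrm{Hom}_R(N/N'',\oF)$ is finite. Hence there are only finitely many such $z$.
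\end{proof}

\begin{proposition}\label{prop:unram}
Let $\lambda$ be an additive map on $\Ga^d$ defined over $\okv$. Let $z_n\in\lambda(\Omega)$ be points with coordinates in $\okv$. Then $\loc(z_*)$ is a coset of an algebraic subgroup, and it contains $z_n$ for almost all $n$.
\end{proposition}

\begin{proof}
Normalize $P=F^r+\sum_{j<r}c_j(T)F^j$, and define an endomorphism of $G^r$ by
$$\Phi(x_0,\dots,x_{r-1}):=\Bigl(x_1,\dots,x_{r-1},-\sum_{j<r}c_j(\phi)x_j\Bigr).$$
We have $\det\partial\Phi=\pm P(\vartheta,0)^d\neq0$. The Cayley--Hamilton theorem gives $P(\phi,\Phi)=0$, so the diagonal action of $\phi$ is integral over $\FF_p[\Phi]$. Hence $\Phi$ is expanding.

Write $z_n=\lambda(g_n)$ with $g_n\in\Omega$. Put $\gamma:=(g_*,\sigma g_*,\dots,\sigma^{r-1}g_*)$ and $Z:=\loc(\gamma)$. By \eqref{eq:Frob} we have $\Phi^i(\gamma)=\sigma^i(\gamma)$ for all $i\geq0$. So $\Phi^i(Z)$ is the conjugate of $Z$ by $\sigma^i$, and has the same degree as $Z$. By Proposition~\ref{prop:coset}, $Z$ is a coset of a subgroup defined over $\okv$. Projecting to the first factor and applying $\lambda$, we obtain $\loc(z_*)=c+H$ with $H$ defined over $\okv$.

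Let $\mu$ be one of finitely many additive polynomials over $\okv$ that define $H$. Then $\mu(z_n)\to\mu(c)$. By Lemma~\ref{lem:discrete}, applied to $\mu\circ\lambda$, the values $\mu(z_n)$ lie in a discrete group. Thus $\mu(z_n)=\mu(c)$ for almost all $n$.
\end{proof}

\section{Ramified torsion points}
The aim of this section is Proposition~\ref{prop:ram}, which reduces an arbitrary sequence of torsion points to the situation of Section 3.

\subsection{Two lemmas on additive maps}
Let $\mathfrak s$ and $S$ be algebraic subgroups of $\Ga^d$ over $\okv$, with $\mathfrak s$ connected. Choose an additive isomorphism $\alpha:\Ga^s\to\mathfrak s$. We write $\exp(\mathfrak s)\subset S$ if the formal power series $\exp\circ\,\alpha$ satisfies the equations of $S$.

This may be tested with any surjective additive map onto $\mathfrak s$ in place of $\alpha$, since such a map is flat and hence injective on completed local rings. In particular the condition is stable under sums. So for a given $S$ there is a largest $\mathfrak s$ with $\exp(\mathfrak s)\subset S$.

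The first lemma is a statement of Ax--Lindemann type.

\begin{lemma}\label{lem:AL}
Let $w(\xi)=\sum_{j=1}^Dw_j\xi^j$ with $w_j\in\LL^d$. Let $H$ be the Zariski closure over $\LL$ of the formal curve $\exp(w(\xi))$. Then $H$ is an algebraic subgroup defined over $\okv$. Moreover, the curve $w$ lies in a connected subgroup $\mathfrak h$, defined over $\okv$, with $\exp(\mathfrak h)\subset H$.
\end{lemma}

\begin{proof}
The endomorphism $\Phi:=(\phi,\phi^2,\dots,\phi^D)$ of $G^D$ is expanding. The formal curve $\gamma(\xi):=(\exp(w_j\xi^j))_{1\leq j\leq D}$ satisfies $\Phi(\gamma(\xi))=\gamma(\vartheta\xi)$. Its Zariski closure $Z$ is irreducible, contains $0$, and satisfies $\Phi(Z)=Z$. By Proposition~\ref{prop:coset}, $Z$ is a subgroup defined over $\okv$. So is its image $H$ under the sum map $G^D\to G$.

Write $Z=\ker\mu$ with $\mu$ additive over $\okv$. Give the coordinates of the $j$-th factor the weight $j$, and expand
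$$\mu(\exp X_1,\dots,\exp X_D)=\sum_{i\geq1}\mu_i(X_1,\dots,X_D),$$
where $\mu_i$ is homogeneous of weight $i$. Each $\mu_i$ is an additive polynomial map over $\okv$. Their common kernel $\mathfrak z$ is stable under $(X_j)\mapsto(c^jX_j)$ for every scalar $c$, so it is connected. By construction $\exp(\mathfrak z)\subset Z$. The identity $\mu(\gamma(\xi))=0$ says that $(w_j)_j\in\mathfrak z$, and hence $(w_j\xi^j)_j\in\mathfrak z$. We take for $\mathfrak h$ the image of $\mathfrak z$ under the sum map.
\end{proof}

The second lemma uses a known reduction process for additive polynomials; see \cite{DK02}.

\begin{lemma}\label{lem:proper}
Let $W$ be a finite-dimensional normed space over a local field $k_0$ of characteristic $p$. Let $\Psi:k_0^r\to W$ be a finite sum $\Psi(a)=\sum_{i,j}a_i^{p^j}w_{ij}$ with $w_{ij}\in W$. Then the preimage of a bounded set is contained in the sum of $\ker\Psi$ and a bounded set.
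\end{lemma}

\begin{proof}
Write $\Psi(a)=\sum_i\psi_i(a_i)$ and discard the variables with $\psi_i=0$. Let $a_i^{e_i}w_i$ be the leading term of $\psi_i$. We use induction on $\sum_ie_i$.

Suppose that $\sum_ic_i^{e_i}w_i=0$ for some non-zero $c\in k_0^r$. Among the indices with $c_j\neq0$, choose $j$ with $e_j$ maximal. Substitute $c_ja_j$ for $a_j$, and $a_i+c_ia_j^{e_j/e_i}$ for each other $a_i$ with $c_i\neq0$. This additive automorphism and its inverse preserve boundedness. It lowers the degree of $\psi_j$ and leaves the other $\psi_i$ unchanged, so the induction hypothesis applies.

If there is no such $c$, then weighted homogeneity and local compactness give $|\sum_ia_i^{e_i}w_i|\geq\kappa\max_i|a_i|^{e_i}$ for some $\kappa>0$. The remaining terms of $\Psi$ are $O(1+\max_i|a_i|^{e_i/p})$. So bounded sets have bounded preimages.
\end{proof}

\subsection{Taylor expansions of torsion points}\label{ss:Taylor}
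Let $h$ be a variable and put $u:=\pi+h$. For $c=\sum_ic_i\pi^i\in K$ with $c_i\in\FF_Q$, put
$$c^\sharp:=\sum_ic_i(\pi+h)^i\in K[[h]].$$
By Hensel's lemma this extends uniquely to a ring homomorphism $K^{\mathrm{sep}}\to\Cv[[h]]$ for which $c^\sharp$ has constant term $c$. Each $c^\sharp$ has positive radius of convergence, by the implicit function theorem. We apply $\sharp$ to vectors coordinatewise, and to polynomials and power series coefficientwise.

For $0<r\leq\delta$, let $\TT_r\subset\Cv[[h]]$ be the algebra of series that converge on $|h|\leq r$, with its Gauss norm $|\cdot|_r$. For $c\in K$ we have
\begin{equation}\label{eq:close}
|c^\sharp-c|_r\leq|c|\,r/|\pi|,\qquad\text{so that}\qquad|c^\sharp|_r=|c|.
\end{equation}
We regard $\TT_r$ as a Banach $K$-algebra through $\sharp$. By Proposition~\ref{prop:basic}(3), $\exp^\sharp$ and $\log^\sharp$ are isometries of the ball of radius $\delta$ in $\TT_r^d$.

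We next lift backward orbits, in the manner of Fontaine's period constructions. The ring $\cO[[h]]=\cO[[u]]$ is complete for the ideal $I:=(\pi,h)=(\pi,u)$. For $j\geq1$, the map $\phi^\sharp$ sends vectors with entries in $I^j$ to vectors with entries in $I^{j+1}$. For $y\in\widetilde G(\cO)$ we have $\phi^\sharp(y_{i+1})\equiv y_i\pmod h$. So the limit
$$[y]:=\lim_{i\to\infty}(\phi^\sharp)^i(y_i)\in\cO[[h]]^d$$
exists. It is additive in $y$, its value at $h=0$ is $y_0$, and $[\phi y]=\phi^\sharp([y])$.

Let $\mathrm{red}:\cO[[u]][1/u]\to\oF((u))$ be reduction of the coefficients, and let $\bar y\in\widetilde G(\oF)$ be the reduction of $y$. Comparing the two limits, we find
\begin{equation}\label{eq:red}
\mathrm{red}([y])\big|_{u=\pi}=\omega(\bar y).
\end{equation}

Let $V\subset\widetilde G(\cO)$ consist of the $y$ for which $y_0$ is killed by a power of $\phi$. This rational Tate module is a finite-dimensional vector space over $k_0:=\FF_p((\vartheta))$, where $\vartheta$ acts as $\phi$. The subgroup $V^\circ:=\{y\mid y_0=0\}$ is a lattice in it. The map $y\mapsto y_0$ identifies $V/V^\circ$ with $\bigcup_n\ker\phi^n$. For $y\in V$, define the formal series
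$$\Lambda(y):=\log^\sharp\bigl([y]-y_0^\sharp\bigr)\in h\,\Cv[[h]]^d.$$

\begin{lemma}\label{lem:Taylor}
The following assertions hold.
\begin{enumerate}
\item $\Lambda$ is a $k_0$-linear map from $V$ to $\TT_\delta^d$.
\item Every $x\in G_\tor$ can be written as $x=y_0'+y_0$, where $y'\in\widetilde G(\cO)$ is periodic under $\phi$ and $y\in V$. For every such expression,
$$x^\sharp=[y'+y]-\exp^\sharp(\Lambda(y)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Lambda$ is additive, and the functional equation of the logarithm gives $\Lambda(\phi y)=\vartheta^\sharp\Lambda(y)$. For $y\in V^\circ$ we have $[y]\in h\,\cO[[h]]^d$, so $\Lambda(y)\in\TT_\delta^d$ and $|\Lambda(y)|_\delta\leq\delta$. Hence $\Lambda$ maps $V$ continuously into $\TT_\delta^d$. It is linear over $\FF_p[\vartheta^{\pm1}]$, and therefore over $k_0$.

(2) Some element $\phi^n(\phi^m-1)$ with $m\geq1$ kills $x$. So $x$ is the sum of a periodic point and a point of $\ker\phi^n$, which gives the expression. If $\phi^my'=y'$, then $[y']-(y_0')^\sharp$ has no constant term and is killed by $(\phi^\sharp)^m-1$. This map has invertible linear part, so $[y']=(y_0')^\sharp$. The formula now follows from the definition of $\Lambda$.
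\end{proof}

\subsection{Removing the ramification}
Let $(x_n)$ be a sequence in $G_\tor$ and put $Y:=\loc(x_*)$. Let $S$ be the Zariski closure of the group
$$\{s\in G(\okv)\mid Y+s=Y\}.$$
Choose an additive map $\lambda$ over $\okv$ with kernel $S$, and put $z_n:=\lambda(x_n)$. The map $\lambda$ is open onto its closed image, and $Y+S=Y$. So $\lambda(Y)$ is closed and
\begin{equation}\label{eq:saturated}
Y=\lambda^{-1}(\loc(z_*)).
\end{equation}

\begin{proposition}\label{prop:ram}
There is a point $x^\circ\in G_\tor$ such that $\lambda(x_n-x^\circ)\in\lambda(\Omega)$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $\mathfrak s$ be the largest connected subgroup over $\okv$ with $\exp(\mathfrak s)\subset S$. Let $\beta$ be an idempotent additive endomorphism over $\okv$ with kernel $\mathfrak s$. Since $1-\beta$ maps into $\mathfrak s$, we have
$$\lambda\circ\exp=\lambda\circ\exp\circ\,\beta.$$
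Enlarge $K$ so that $\lambda$ and $\beta$ are defined over it, and apply \S\ref{ss:Taylor} to this field. Put
$$\Psi:=\beta^\sharp\circ\Lambda:V\longrightarrow(h\TT_\delta)^d.$$
By Lemma~\ref{lem:Taylor}(1), in a $k_0$-basis of $V$ the map $\Psi$ has the form considered in Lemma~\ref{lem:proper}. In particular its values lie in a finite-dimensional $k_0$-subspace $W$ of $(h\TT_\delta)^d$.

Decompose $x_n$ as in Lemma~\ref{lem:Taylor}(2). Let $y^{(n)}$ be the component in $V$, and let $\tilde x_n\in\widetilde G(\cO)$ be the sum of the two components. With $\Psi_n:=\Psi(y^{(n)})$ we obtain
\begin{equation}\label{eq:z}
z_n^\sharp=\lambda^\sharp\bigl([\tilde x_n]-\exp^\sharp(\Psi_n)\bigr).
\end{equation}
In Steps 1--3 we assume that $|\Psi_n|_\delta\to\infty$ and reach a contradiction.

\medskip
\emph{Step 1: a limit curve.} The two $k_0$-norms $|\cdot|_\delta$ and $|\cdot|_{\delta/2}$ on $W$ are equivalent. So there is an integer $D\geq1$ with $|g|_\delta\leq2^D|g|_{\delta/2}$ for all $g\in W$. Since $\log|g|_r$ is a convex function of $\log r$, it follows that
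\begin{equation}\label{eq:doubling}
|g|_\delta\leq(\delta/r)^D|g|_r\qquad(g\in W,\ 0<r\leq\delta/2).
\end{equation}
The series $\Psi_n$ has no constant term, and $|\Psi_n|_{\delta/2}\to\infty$. Hence for almost all $n$ there is a $c_n\in\Cv^\times$ with $|c_n|\leq\delta/2$ and $|\Psi_n|_{|c_n|}=\delta$. By \eqref{eq:doubling} we have $c_n\to0$.

Again by \eqref{eq:doubling}, the coefficient of $\xi^j$ in $\Psi_n(c_n\xi)$ has norm at most
$$|\Psi_n|_\delta\,(|c_n|/\delta)^j\leq\delta\,(|c_n|/\delta)^{j-D}.$$
So the terms with $j>D$ tend to zero uniformly. The other terms define a polynomial
$$w(\xi)=\sum_{j=1}^Dw_j\xi^j\in\LL[\xi]^d,\qquad\max_j|w_j|=\delta.$$
From $\beta^\sharp(\Psi_n)=\Psi_n$ and \eqref{eq:close} we get $\beta(w)=w$.

\medskip
\emph{Step 2: the curve moves $x_*$ inside $Y$.} Fix $\xi\in\cO$ and put $h_n:=c_n\xi$. By \eqref{eq:z}, the series $z_n^\sharp$ converges on $|h|\leq|c_n|$. We have $[\tilde x_n](h_n)\equiv x_n\pmod{h_n}$. Together with \eqref{eq:close}, this shows that the sequence $z_n^\sharp(h_n)$ defines the point
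$$z':=\lambda\bigl(x_*-\exp(w(\xi))\bigr).$$

Let $L_n$ be the set of $c\in K^{\mathrm{sep}}$ with $c^\sharp\in\TT_{|c_n|}$. It is a $K$-subalgebra of $K^{\mathrm{sep}}$, hence a field, and it contains the coordinates of $z_n$. The field homomorphism
$$\iota_n:L_n\to\Cv,\qquad c\mapsto c^\sharp(h_n),$$
is isometric on $K$ by \eqref{eq:close}. The absolute value of $K$ extends uniquely to $L_n$, so $\iota_n$ is isometric.

Any fixed $c\in K^{\mathrm{sep}}$ lies in $L_n$ for almost all $n$, and $\iota_n(c)\to c$. Let $f$ be a polynomial over $K^{\mathrm{sep}}$. Passing to the limit in $|\iota_n(f(z_n))|=|f(z_n)|$ gives
$$|f(z')|=|f(z_*)|.$$
Since $K^{\mathrm{sep}}$ is dense in $\Cv$, this holds for all polynomials over $\Cv$. Therefore $z'$ lies on $\loc(z_*)$. By \eqref{eq:saturated},
$$x_*-\exp(w(\xi))\in Y(\LL)\qquad\text{for every }\xi\in\cO.$$

\medskip
\emph{Step 3: the contradiction.} A non-zero series which converges on the closed unit disc has finitely many zeros there. So the last relation holds identically in $\xi$.

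Let $H$ and $\mathfrak h$ be as in Lemma~\ref{lem:AL}. Then $x_*+H\subset Y_\LL$. Since $x_*$ is a generic point of $Y$ over $\Cv$, every $s\in H(\okv)$ satisfies $Y+s=Y$. Thus $H\subset S$, and so $\mathfrak h\subset\mathfrak s$. This gives $w=\beta(w)=0$, contrary to Step 1.

\medskip
\emph{Step 4: conclusion.} We have shown that $|\Psi_n|_\delta$ is bounded for almost all $n$. By Lemma~\ref{lem:proper}, $y^{(n)}$ is then the sum of an element of $\ker\Psi$ and an element of a fixed bounded subset of $V$. A bounded subset has finite image in $V/V^\circ$. So the second summand has the same image $x^\circ\in G_\tor$ for almost all $n$.

Fix such an $n$ and put $z:=\lambda(x_n-x^\circ)$. Applying \eqref{eq:z} to $x_n-x^\circ$, we find a $y\in\widetilde G(\cO)$ with
$$z^\sharp=\lambda^\sharp([y]).$$
The coordinates of the right side lie in $\cO[[u]][1/u]$, which is also a subring of $\Cv((u))$. Those of the left side are algebraic over $K^\sharp=\FF_Q((u))$.

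A finite extension of $\FF_Q((u))$ inside $\Cv((u))$ has $u$ as a uniformizer, so it equals $\FF_{Q^m}((u))$ for some $m$. Hence $z^\sharp$ is unchanged by $\mathrm{red}$, and $z^\sharp=\lambda^\sharp(\mathrm{red}([y]))$. Setting $u=\pi$ and using \eqref{eq:red}, we obtain $z=\lambda(\omega(\bar y))\in\lambda(\Omega)$.
\end{proof}

\section{Torsion points near subvarieties}

\subsection{Main result and an example}\label{ss:main}

\begin{theorem}\label{thm:limit}
Let $(x_n)$ be a sequence in $G_\tor$. Then $\loc(x_*)$ is a torsion coset, and it contains $x_n$ for almost all $n$.
\end{theorem}

\begin{proof}
Use the notation of Proposition~\ref{prop:ram}. The points $\lambda(x_n-x^\circ)$ are algebraic over $K$, so Proposition~\ref{prop:unram} applies to them. Thus $\loc(z_*)$ is a coset which contains almost all $z_n$. By \eqref{eq:saturated}, $Y=\loc(x_*)$ is a coset which contains almost all $x_n$. A polynomial vanishing at these $x_n$ vanishes at $x_*$, so they are Zariski dense in $Y$. Since $Y$ is irreducible, it is a torsion coset.
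\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Otherwise there are $x_n\in G_\tor$ with $0<|f(x_n)|<1/n$. Then $f$ vanishes on $\loc(x_*)$. By Theorem~\ref{thm:limit}, $f(x_n)=0$ for almost all $n$, a contradiction.
\end{proof}

The following example shows that special subgroups cannot be replaced by submodules in these results. Compare the examples in \cite{Dem15}.

\begin{example}\label{ex:twist}
Let $q=p$. Let $C$ be the Carlitz module, with $C_t(x)=\theta x+x^p$. Let $C'$ be its $p$-th tensor power, so that
$$C'_t(y_1,\dots,y_p)=(\theta y_1+y_2,\ \dots,\ \theta y_{p-1}+y_p,\ \theta y_p+y_1^p).$$
Since $(t-\theta)^p=t^p-\theta^p$, the first coordinate of $C'_{t^p}(y)$ is $\theta^py_1+y_1^p$. Hence the subgroup $H:=\{y_1=x^p\}$ of $C\times C'$ is stable under the expanding map $(C_t,C'_{t^p})$. By Proposition~\ref{prop:coset}, $H$ is special.

Suppose $H$ is stable under the diagonal action of $a\in\FF_p[t]$. Then it is stable under $a^p=a(t^p)$, and this forces $C_a(x)^p=C_{a^p}(x)^p$. So $a$ is constant.
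\end{example}

\subsection{Uniformity}
We adapt the principle of automatic uniformity \cite{Hr01,Sc04} to approximate solutions.

\begin{theorem}\label{thm:uniform}
Let $D,m\geq1$, and let a number $\eta_H>0$ be given for each special subgroup $H$. There are $\epsilon>0$, $N\geq1$ and a finite set $\mathcal H$ of special subgroups with the following property. For every $f\in\cO[X_1,\dots,X_d]^m$ of degree at most $D$, the set
$$\{x\in G_\tor\mid|f(x)|\leq\epsilon\}$$
is covered by at most $N$ torsion cosets $x+H$ such that $H\in\mathcal H$ and $|f|\leq\eta_H$ on $(x+H)\cap\cO^d$.
\end{theorem}

\begin{proof}
Torsion cosets in powers of $G$ are defined over the countable field generated by the coordinates of the torsion points. So there are only countably many of them. List the special subgroups of $G$ in a sequence.

If the theorem is false, then for each $n$ there is a counterexample $f_n$ for $\epsilon=1/n$, $N=n$ and the first $n$ subgroups of the list. Put
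$$\Sigma_n:=\{x\in G_\tor\mid|f_n(x)|\leq1/n\}.$$
This set is not empty. The $f_n$ define a tuple $f_*$ of polynomials over $\LL$, whose vector of coefficients we call $b$. Let $\mathcal T\subset\LL^d$ be the group of all points defined by sequences in $G_\tor$. Put $\Sigma:=\{x\in\mathcal T\mid f_*(x)=0\}$.

\medskip
\emph{Step 1: a countable cover of $\Sigma$.} Choose $r\geq0$ and $y\in\mathcal T^r$ so that $\trdeg(b/\Cv(y))$ is minimal. Let $x\in\Sigma$. By minimality $\trdeg(b/\Cv(y,x))=\trdeg(b/\Cv(y))$, and therefore
$$\trdeg(x/\Cv(y,b))=\trdeg(x/\Cv(y)).$$
By Theorem~\ref{thm:limit} for $G^{r+1}$, the variety $Z:=\loc(y,x)$ is a torsion coset. Its fiber over $y$ is a finite union of cosets of a connected subgroup $H\subset G$. This subgroup is defined over $\Cv$, and has dimension $\trdeg(x/\Cv(y))$. By the displayed equality, $x$ is a generic point of the component $x+H$ over the algebraic closure of $\Cv(y,b)$. Hence $f_*$ vanishes on $x+H$.

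There are countably many possible $Z$. So $\Sigma$ is covered by a sequence of cosets $x^{(i)}+H_i$, $i\geq1$, with $x^{(i)}\in\mathcal T$, on each of which $f_*$ vanishes. By Theorem~\ref{thm:limit}, $\mathcal T\cap H_i(\LL)$ lies in the Zariski closure of $G_\tor\cap H_i$. Splitting this closure into its components, we may assume that each $H_i$ is special.

\medskip
\emph{Step 2: a finite cover of $\Sigma_n$.} Represent $x^{(i)}$ by torsion points $x_n^{(i)}$. We claim that for some $N$,
\begin{equation}\label{eq:cover}
\Sigma_n\subset\bigcup_{i\leq N}\bigl(x_n^{(i)}+H_i\bigr)\qquad\text{for almost all }n.
\end{equation}
Suppose not. Let $N(n)$ be the largest $N\in\{0,\dots,n\}$ for which the inclusion fails, and choose $x_n\in\Sigma_n$ outside the first $N(n)$ cosets. Then $N(n)\to\infty$ and $x_*\in\Sigma$.

Write $H_i=\ker\mu_i$ with $\mu_i$ additive. By Theorem~\ref{thm:A}, the non-zero values of $\mu_i$ on $G_\tor$ have norm at least some $\epsilon_i>0$. Hence $|\mu_i(x_*-x^{(i)})|\geq\epsilon_i$ for every $i$. This contradicts Step 1 and proves \eqref{eq:cover}.

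Finally, for each $i\leq N$ and almost all $n$, we have $|f_n|\leq\eta_{H_i}$ on $(x_n^{(i)}+H_i)\cap\cO^d$. Otherwise a sequence of exceptions would define a point of $x^{(i)}+H_i$ at which $f_*$ does not vanish. For suitable large $n$, the cover \eqref{eq:cover} therefore contradicts the choice of $f_n$.
\end{proof}

\begin{corollary}\label{cor:translates}
Let $X\subset G$ be the zero set of a tuple $f$ of polynomials over $\cO$. Suppose that $X$ contains no translate of a non-zero special subgroup. Then there are $\epsilon>0$ and $N\geq1$ such that the following hold.
\begin{enumerate}
\item For every $b\in\cO^d$, at most $N$ torsion points $x$ satisfy $|f(b+x)|\leq\epsilon$.
\item Suppose that $f$ has coefficients in $K$. If $y\in\cO^d$ satisfies $|f(y)|\leq\epsilon$ and $\rho_a(y)\in G(K)$ for some $a\neq0$, then $[K(y):K]\leq N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H\neq0$ be special. We claim that
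$$\inf_{b\in\cO^d}\ \sup_{s\in H\cap\cO^d}|f(b+s)|>0.$$
Otherwise there is a $b_*\in\LL^d$ with $f(b_*+s)=0$ for all $s$ in the Zariski dense subset $H\cap\cO^d$ of $H$. The closed set $\{b\mid b+H\subset X\}$ then has a point over $\LL$, hence one over $\Cv$. This is contrary to the hypothesis.

Choose $\eta_H$ smaller than this infimum, and apply Theorem~\ref{thm:uniform} to the tuples $x\mapsto f(b+x)$. All the resulting cosets must be points, which proves (1).

In (2), the point $y$ is separable over $K$ because $\rho_a$ is \'etale. Its conjugates have the form $y+x$ with $x\in G_\tor$ and $|f(y+x)|=|f(y)|$. So (1) bounds their number.
\end{proof}

\subsection{Bad reduction}\label{ss:question}
The analogue of Theorem~\ref{thm:A} at the infinite place is false, since the Carlitz torsion points accumulate at $0$ there. At a finite place, we used good reduction to make the torsion integral and to obtain the polynomial $P$. We used the local field of definition to vary $\pi$. Our argument does not remove either hypothesis.

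\begin{question}
Does Theorem~\ref{thm:A} hold for abelian $t$-modules of arbitrary dimension with bad reduction, or for those that are defined only over $\Cv$? Can $\epsilon$ be made effective?
\end{question}

\end{document}
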